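\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Robust Coin Flipping with Small Dice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alice wants to compute a coin flip of bias $\alpha$ from $p$ finite random sources, any $r$ of which may be faulty or overheard. Kopp and Wiltshire-Gordon showed that she can obtain exactly the rational biases if $p/2\le r<p$, and exactly the algebraic biases if $0<r<p/2$. We determine how many outcomes each source needs. Put $q=p-r$, let $\alpha$ be bounded away from $0$ and $1$, and let $L=d\log 2H$, where $d$ and $H$ are the degree and height of $\alpha$. Up to powers of $\log L$, the answer is $L^{1/q}$ for every $\alpha$ in the first range, and $L^{1/(q+1)}$ for the worst $\alpha$ in the second. The earlier construction is exponential in $L$ even for rational $\alpha$. If rationally biased coins are free, the worst case in the second range is $\Theta(d^{1/(q+1)})$. This answers a request of Kopp and Wiltshire-Gordon for small cubic hypermatrices with given mystery-values.
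\end{abstract}

\section{Introduction}

Alice needs a coin that lands heads with probability exactly $a/b$. Three friends offer to supply the randomness, and she suspects that one of them will cheat. There is a standard remedy: each friend rolls a fair $b$-sided die, and Alice adds the results modulo $b$.

If $b$ has thousands of digits, these are very large dice. We shall see that the friends can instead use carefully loaded dice whose number of sides is roughly the cube root of the number of \emph{digits} of $b$. The bias is still exact, and the cheater can neither alter it nor learn anything about the flip. For some fractions, no substantially smaller dice will do.

Bob is harder to please: his bias is a root of a polynomial of enormous degree. It turns out that he pays the same price as Alice, namely the cube root of the number of digits needed to write down his polynomial. We find the corresponding exponent for any number of friends and any number of cheaters.

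\subsection{Preliminaries and Definitions}

Fix integers $1\le r<p$, and let $q=p-r$ be the number of players guaranteed to be honest. A hypermatrix of \textbf{size} $N$ is a real array $A$ of format $N\times\cdots\times N$, regarded as a $p$-linear form. We say that $A$ is \textbf{robust} with \textbf{value} $\alpha$ if there are stochastic vectors $\beta^{(1)},\dots,\beta^{(p)}$, called its \textbf{sources}, such that
\[
A(x^{(1)},\dots,x^{(p)})=\alpha
\]
for all stochastic vectors $x^{(i)}$ with $x^{(i)}=\beta^{(i)}$ for at least $q$ indices $i$. We may always enlarge a robust hypermatrix by repeating slices and giving the copies probability zero.

A robust $\{0,1\}$-hypermatrix is the same thing as an $r$-robust simulation of an $\alpha$-biased coin in the sense of \cite{KW}. Let $N(\alpha)$ be the least size of one. Let $M(\alpha)$ be the least size of a robust hypermatrix with value $\alpha$ and entries in $\Q\cap[0,1]$; this is the cost when rational coins are free.

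An algebraic number $\alpha\in(0,1)$ has a primitive minimal polynomial $P\in\Z[t]$. Its \textbf{degree} $d$ is the degree of $P$, its \textbf{height} $H$ is the largest absolute value of a coefficient of $P$, and its \textbf{length} is
\[
L=d\log 2H\ge2.
\]
Logarithms are to base two. We fix $\eta\in(0,1/3]$, and implied constants depend only on $p$ and $\eta$.

For a vector or a polynomial, $\|\cdot\|$ is the sum of the absolute values of the coefficients. We write $\m_\xi$, or just $\m$, for the ideal of polynomials vanishing at a point $\xi$. Members of $\m_\xi^k$ \textbf{vanish to order} $k$ at $\xi$. The all-ones point is $\one$.

\subsection{Results}

\begin{thm}\label{main}
Let $\alpha\in[\eta,1-\eta]$.
\begin{enumerate}
\item[(a)] Suppose $p/2\le r<p$. Then $N(\alpha)$ is finite only if $\alpha$ is rational, and every rational $\alpha$ satisfies
\[
\Omega\bigl((L/\log L)^{1/q}\bigr)\le N(\alpha)\le O\bigl(L^{1/q}\log L\bigr).
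\]
\item[(b)] Suppose $1\le r<p/2$. Then $N(\alpha)$ is finite only if $\alpha$ is algebraic, and every algebraic $\alpha$ satisfies
\[
N(\alpha)\le L^{1/(q+1)}(2\log L)^{O(1)}.
\]
Conversely, for every $d\ge1$ and $H\ge32$, some $\alpha\in[1/3,2/3]$ of degree $d$ and height at most $H$ has $N(\alpha)=\Omega\bigl((d\log H)^{1/(q+1)}\bigr)$.
\end{enumerate}
\end{thm}

\noindent The bounds fail without some restriction such as $\alpha\in[\eta,1-\eta]$; see Remark \ref{edge}. For rational hypermatrices, neither this restriction nor the logarithms are needed.

\begin{thm}\label{rational}
Suppose $1\le r<p/2$. Every algebraic $\alpha\in(0,1)$ of degree $d$ has $M(\alpha)=O(d^{1/(q+1)})$. For every $d$, some such $\alpha$ has $M(\alpha)\ge(d/q)^{1/(q+1)}$.
\end{thm}

\subsection{Kopp and Wiltshire-Gordon's robust coin flipping}

Yao \cite{Yao} stated that a transcendental bias cannot be generated robustly. Kopp and Wiltshire-Gordon \cite{KW} proved this and classified the possible biases.

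\begin{thm}[Kopp and Wiltshire-Gordon]
Let $\alpha\in[0,1]$. If $p/2\le r<p$, then $N(\alpha)$ is finite exactly when $\alpha$ is rational. If $1\le r<p/2$, then $N(\alpha)$ is finite exactly when $\alpha$ is algebraic.
\end{thm}

\noindent Their simulation of $a/b$ uses $b$-sided dice, so its size is exponential in $L$. Their simulation of an algebraic number starts from a hypermatrix of format $2\times(d+1)\times(d+1)$ and enlarges it by an amount they do not estimate. They remark that this is far from optimal, and ask for small cubic hypermatrices with prescribed mystery-values. The value of a robust hypermatrix is a mystery-value in their sense, so Theorem \ref{rational} with $p=3$ and $r=1$ supplies these hypermatrices: side $O(d^{1/3})$ suffices, and this is best possible.

Geffner and Halpern \cite{GH} showed that bounded communication permits only finitely many biases, because the bias is a critical value of a polynomial. Our lower bound in (b) combines this observation with a Shannon-style count \cite{Sha} and a step that shrinks the whole coalition to one small player. Encodings of algebraic numbers in the equilibria of three-player games are due to Bubelis \cite{Bub} and Datta \cite{Dat}.

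From \cite{KW} we borrow the hypermatrix language, the substitution of simulations for entries, and the bureaucracy lemma. Storing data in a low-degree polynomial and reading it at specially chosen points is familiar from private information retrieval; see \cite{WY}.

\section{Simulating coins with small sources}

\subsection{Restatement using polynomials}

It is convenient to forget about positivity at first.

\begin{defn}
A \textbf{scheme} of size $n$ for $\gamma\in\R$ consists of a point $\xi\in\R^n$ and a rational polynomial $F(x^{(1)},\dots,x^{(p)})$, affine in each $x^{(i)}\in\R^n$, such that $F=\gamma$ whenever at least $q$ of the $x^{(i)}$ equal $\xi$.
\end{defn}

\noindent If $\xi$ is the mean of a distribution $\beta$ on rational points $v_1,\dots,v_N$, then
\begin{equation}\label{tomatrix}
A_{i_1\cdots i_p}=F(v_{i_1},\dots,v_{i_p})
\end{equation}
is a robust rational hypermatrix with value $\gamma$ and all sources equal to $\beta$.

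The \textbf{polarization} of a polynomial $f$ of degree at most $p$ is the unique symmetric polynomial $F$, affine in each of $p$ vector arguments, with $F(x,\dots,x)=f(x)$. To polarize a monomial, we average over all ways of handing its factors to distinct players. Thus $\|F\|\le\|f\|$, and denominators are multiplied by at most $p!$.

\begin{lem}\label{polar}
If $\deg f\le p$ and $f\equiv\gamma\pmod{\m_\xi^{r+1}}$, then the polarization of $f$ equals $\gamma$ whenever $q$ of its arguments equal $\xi$.
\end{lem}
\begin{proof}
Translate so that $\xi=0$. Every monomial of $F-\gamma$ then involves at least $r+1$ players, and one of them has argument $0$.
\end{proof}

\subsection{Reusable sources}

Let $u_\eta(D)$ be the least number of outcomes of a stochastic vector $\beta$ such that \emph{every} number in $[\eta,1-\eta]\cap D^{-1}\Z$ is the value of a robust $\{0,1\}$-hypermatrix with all sources equal to $\beta$. Fair dice give $u_\eta(D)\le D$.

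Suppose a robust hypermatrix has all its entries in that set. Replacing each entry by its $\{0,1\}$-hypermatrix gives a robust $\{0,1\}$-hypermatrix with the same value, whose sources are the old sources tensored with $\beta$. To check this, fix the outcomes of $r$ players, and average over the other players' copies of $\beta$ first. We call this \textbf{substitution}. It multiplies the size by $u_\eta(D)$.

We will often choose an integer $c\ge1$ and split off the first $c$ bits of $\alpha$:
\begin{equation}\label{split}
\alpha=\alpha_0+2^{-c}\gamma,\qquad \alpha_0\in2^{-c}\Z,\quad 0\le\gamma<1.
\end{equation}

\begin{lem}\label{reuse}
For $B\ge1$ we have $u_\eta(2^B)=O(B)$. For $D\ge2$ we have $u_\eta(D)\le2u_{\eta/2}(2^B)$ for some $B=O(\log D)$. Consequently $u_\eta(D)=O(\log D)$.
\end{lem}
\begin{proof}
For a unit $v$ of a commutative ring, consider the expression
\[
I_v(Y_1,\dots,Y_p)=v^{-1}\Bigl(1-\prod_{i=1}^p(1-vY_i)\Bigr)=\sum_{U\ne\emptyset}(-v)^{|U|-1}\prod_{i\in U}Y_i,
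\]
familiar from Newton's iteration for reciprocals. It is affine in each $Y_i$, and it equals $v^{-1}$ as soon as one $Y_i$ does.

For the first claim, split $\alpha\in2^{-B}\Z$ as in \eqref{split}, and write $\gamma=\sum_{e=0}^B\gamma_e2^{-e}$ in binary. Work in $\Q[z]/(z^{B+1})$ with $v=1-z/2$. Each player takes $Y_i=2z^e$ with probability $2^{-e-1}$ for $0\le e\le B$, and $Y_i=0$ otherwise. The mean is $v^{-1}$. The linear functional $\lambda(z^e)=\gamma_e$ has $\lambda(v^{-1})=\gamma$, so the entries $\alpha_0+2^{-c}\lambda(I_v)$ form a robust hypermatrix with value $\alpha$. Each $\lambda(I_v)$ is an integer of absolute value at most $4^p$. For a suitable constant $c$ the entries lie in $[\eta/2,1-\eta/2]\cap2^{-c}\Z$, and we substitute fair dice. The source does not depend on $\alpha$.

For the second claim, let $k=\lceil\log D\rceil$ and $v=D/2^k\in(1/2,1]$. Each player takes $Y_i\in\{1,2\}$ with mean $v^{-1}$. Split $\alpha\in D^{-1}\Z$ using a constant $c$ with $2^{-c}\le\eta/2$, and use the entries $\alpha_0+2^{-c}\gamma vI_v$. They are within $\eta/2$ of $\alpha$ because $|1-vY_i|\le1$. They lie in $2^{-c-pk}\Z$ because $\gamma D\in\Z$. Now substitute.
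\end{proof}

\begin{lem}[Conversion lemma]\label{convert}
Split $\alpha\in[\eta,1-\eta]$ as in \eqref{split}. Suppose $\gamma$ has a scheme $(F,\xi)$ of size $n$ with coefficients in $D^{-1}\Z$, and $\|F\|,\|\xi\|\le R$ for a positive integer $R$. If $2^c\ge4R^{p+1}/\eta$, then
\[
N(\alpha)=O\bigl(n(c+\log D)\bigr).
\]
All players may use one source that depends only on $\xi,R,c,D$.
\end{lem}
\begin{proof}
Each player chooses $R\operatorname{sgn}(\xi_k)$ times the $k$th basis vector with probability $|\xi_k|/R$, and chooses $0$ otherwise. Apply \eqref{tomatrix} to $\alpha_0+2^{-c}F$. Since $|F|\le R^{p+1}$ at these points, the entries are within $\eta/2$ of $\alpha$. They have denominator $2^cD$, so Lemma \ref{reuse} and substitution finish the proof.
\end{proof}

\subsection{What can't be done}

\begin{prop}\label{lowa}
If $r\ge p/2$ and $N(\alpha)=N<\infty$, then $\alpha$ is rational, with denominator at most $(N^q+1)!$.
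\end{prop}
\begin{proof}
Flatten the hypermatrix to a matrix $A$ whose $N^q$ rows record the first $q$ players and whose columns record the others. Each group has at most $r$ members. Hence the product distributions $u$ and $v$ satisfy $u^\top A=\alpha\one^\top$ and $Av=\alpha\one$.

The linear system $x^\top A=y\one^\top$, $x^\top\one=1$ is therefore consistent, and every solution has $y=x^\top Av=\alpha$. By Cramer's rule, some solution has as its denominator the determinant of a $\{0,\pm1\}$-matrix of order at most $N^q+1$.
\end{proof}

\noindent This gives the negative statements in Theorem \ref{main}(a). For an honest majority, counting all hypermatrices would give only the exponent $1/p$. The next lemma says that most of the hypermatrix is irrelevant to its value.

\begin{lem}[Merging lemma]\label{merge}
Let $A$ be robust of size $N$ with value $\alpha$. There is a hypermatrix $A'$ of format $N\times\cdots\times N\times qN$, with $q+1$ factors and with entries taken from $A$, such that $\alpha$ is a critical value of $A'$ on the affine space of tuples of vectors of mass one.
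\end{lem}
\begin{proof}
For each joint outcome $a$ of the last $r$ players, regard the slice $A_a$ as a function of the first $q$ vectors. These range over an affine space of dimension $q(N-1)$. At $\beta=(\beta^{(1)},\dots,\beta^{(q)})$, every slice equals $\alpha$. The average of the slices under the last $r$ sources has gradient zero at $\beta$, since no single player can change its value.

By Carath\'eodory's theorem, a convex combination of at most $q(N-1)+1\le qN$ slices already has gradient zero. Let $\lambda$ be its vector of weights, and stack these slices to form $A'$, padding if necessary. Then $(\beta,\lambda)$ is a critical point with value $\alpha$.
\end{proof}

\begin{prop}\label{lowb}
The negative statements in Theorem \ref{main}(b) and Theorem \ref{rational} hold.
\end{prop}
\begin{proof}
The complex critical locus of $A'$ is defined by equations of degree at most $q$ in at most $2qN$ variables. By B\'ezout's inequality \cite{Hei}, it has at most $q^{2qN}$ irreducible components, and $A'$ is constant on each. If $A'$ is rational, its finite set of critical values is stable under the automorphisms of $\C$. So $\alpha$ is algebraic, and all its conjugates are critical values too. Counting the possible $\{0,1\}$-hypermatrices $A'$ gives
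\begin{equation}\label{count}
\#\{\alpha:N(\alpha)\le N\}\le2^{qN^{q+1}}q^{2qN}.
\end{equation}

Put $h=\lfloor\log H\rfloor\ge5$. For $d\ge2$, consider
\[
a_dt^d+\dots+a_2t^2+2^ht-(2^{h-1}+2),\qquad 0\le a_i<2^{h-2},
\]
with $a_d$ odd and the other $a_i$ even. These $2^{(h-3)(d-1)}$ polynomials are primitive, irreducible by Eisenstein's criterion, negative at $1/3$, and positive at $2/3$. For $d=1$, the interval $[1/3,2/3]$ contains at least $2^{h-3}$ fractions with denominator $2^h$. In both cases we have at least $2^{dh/5}$ numbers, and \eqref{count} shows that one of them has $N(\alpha)=\Omega((dh)^{1/(q+1)})$.

For Theorem \ref{rational}, suppose $qN^{q+1}<d$. The tuples $(A',\alpha_1,\dots,\alpha_d)$ in which $A'$ is complex and each $\alpha_i$ is a critical value of $A'$ form a constructible set. It has finite fibers over $A'$, so its dimension is less than $d$. Therefore the monic minimal polynomials of the degree-$d$ numbers with $M(\alpha)\le N$ lie in a proper subvariety of the monic polynomials of degree $d$. But the rational monic polynomials that are Eisenstein at $2$ are dense among the real ones. One of them avoids this subvariety and changes sign on $(0,1)$.
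\end{proof}

\begin{rmk}\label{edge}
Biases near $0$ or $1$ are expensive for a different reason. Let $\mu$ be the law of the outcomes conditioned on heads. Any $r$ coordinates have the same law under $\mu$ as before conditioning. Writing $\mathcal H$ for entropy, we get
\[
\log(1/\alpha)=\sum_i\mathcal H(\beta^{(i)})-\mathcal H(\mu)\le\sum_{i>r}\mathcal H(\beta^{(i)})\le q\log N(\alpha).
\]
In particular, $N(1/b)\ge b^{1/q}$.
\end{rmk}

\subsection{No honest majority: what can be done}

The idea is to write the position of a binary digit in base $n$, so that each of the $q$ honest players is responsible for only $n$ or so possibilities. The difficulty is that we do not know who the honest players are.

Fix $n\ge2$. For $0\le l<q$ and $a\ge1$, introduce a variable $X_{l,a}$ of \textbf{level} $l$, \textbf{index} $a$, and \textbf{weight} $an^l$. Set $X_{l,0}=1$, and let $\m=\m_\one$. In the next lemma all variables have one level, which we suppress.

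\begin{lem}[Sliding lemma]\label{slide}
Let $k\ge1$ and $D\ge a_1+\dots+a_k$. Then
\[
\prod_{i=1}^kX_{a_i}-\sum_{\substack{b_i>a_i\\ b_1+\dots+b_k\le D}}\ \prod_{i=1}^k(X_{b_i-1}-X_{b_i})
\]
is an integer combination of products of $k$ factors $X_a$ whose indices have sum in $(D-k,D]$.
\end{lem}
\begin{proof}
Put $D'=D-\sum a_i$ and
\[
E_i=\sum_{j\ge1}(X_{a_i+j-1}-X_{a_i+j})z^j=X_{a_i}-(1-z)\sum_{j\ge0}X_{a_i+j}z^j.
\]
The sum in the statement is the coefficient of $z^{D'}$ in $(1-z)^{-1}\prod E_i$. Expand using the second formula for $E_i$. One term contributes $\prod X_{a_i}$. Every other term carries a factor $(1-z)^{j}$ with $0\le j<k$, so it raises the sum of the indices by between $D'-j$ and $D'$.
\end{proof}

\begin{prop}\label{ruler}
For each $0\le e\le n^q$ there is an integer polynomial $S_e\equiv1\pmod{\m^{r+1}}$ of degree at most $p$, all of whose monomials have weight in $(e-p,e]$. It has norm $n^{O(1)}$, and its variables have indices $O(n)$.
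\end{prop}
\begin{proof}
Call $\mu=\mu_0\cdots\mu_{q-1}$ a \emph{jet} of type $(k_0,\dots,k_{q-1})$ if $\mu_l$ is a product of $k_l$ factors $X_{l,a}-1$ and $\sum k_l\le r$. Let $\wt_l(\mu)$ be the total weight of the variables in the factors of $\mu_0\cdots\mu_l$, with $\wt_{-1}=0$. We consider only jets with $\wt_{q-1}(\mu)\le e$. We rewrite such a jet, modulo $\m^{r+1}$, as a combination of monomials of the required degree and weight and of jets of lexicographically larger type.

Treat the levels in the order $l=q-1,\dots,0$. On reaching level $l$, we have terms $\mu_0\cdots\mu_l\,m$, where $m$ is a monomial in the higher levels and
\begin{equation}\label{budget}
0\le e-\wt_l(\mu)-\wt(m)<pn^{l+1}.
\end{equation}
At the start, $m=1$. Expand $\mu_l$ into monomials, and pad each with copies of $X_{l,0}$ until it has $k_l+1$ factors. Apply the sliding lemma with
\[
D=\bigl\lfloor(e-\wt_{l-1}(\mu)-\wt(m))/n^l\bigr\rfloor.
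\]
Since $k_l+1\le p$, the resulting monomials, once absorbed into $m$, satisfy \eqref{budget} with $l-1$ in place of $l$. After level $0$ they have weight in $(e-p,e]$ and degree at most $\sum(k_l+1)\le r+q=p$.

An error term created at level $l$ is the product of $\mu_0\cdots\mu_{l-1}m$ with $k_l+1$ differences of level-$l$ variables. Expand it in the quantities $X-1$, and discard the terms in $\m^{r+1}$. Each remaining jet $\mu'$ has a type beginning $(k_0,\dots,k_{l-1},k_l+1)$. For $j<l$ we have $\wt_j(\mu')=\wt_j(\mu)$. For $j\ge l$, let $m_j$ be the part of $m$ above level $j$. Then \eqref{budget} at level $j$ gives
\[
\wt_j(\mu')\le e-\wt(m_j)<\wt_j(\mu)+pn^{j+1}.
\]
In particular, $\wt_{q-1}(\mu')\le e$.

Now start from the jet $1$ and rewrite recursively. There are at most $(r+1)^q$ types, so the recursion has bounded depth. Hence $\wt_j=O(n^{j+1})$ throughout, and every $D$ is $O(n)$ by \eqref{budget}. Each rewriting produces $n^{O(1)}$ terms with coefficients $n^{O(1)}$.
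\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
By Proposition \ref{lowa} and Lemma \ref{reuse}, it suffices to prove $u_\eta(2^B)=O(B^{1/q}\log B)$ for $B\ge2$. Let $n=\lceil B^{1/q}\rceil$. Given binary digits $\gamma=\sum_{e\le B}\gamma_e2^{-e}$, set
\[
f=\sum_e\gamma_e2^{-e}S_e,\qquad X_{l,a}=2^{an^l}x_{l,a}.
\]
As a polynomial in the $O(n)$ variables $x_{l,a}$, it has coefficients in $2^{-p}\Z$ and norm $n^{O(1)}$, by the condition on weights. Also $f\equiv\gamma\pmod{\m_\xi^{r+1}}$, where $\xi_{l,a}=2^{-an^l}$ does not depend on $\gamma$. Polarize, and apply the conversion lemma with $c=O(\log n)$.
\end{proof}

\subsection{An honest majority: what can be done}

From now on $q>r$. We proceed in three steps. First, we evaluate a sum of $n^{q+1}$ terms with $O(n)$ variables, using a few irrational coefficients. Next, we arrange for the players to supply those coefficients themselves. Finally, we express $\alpha$ as a sum of the right kind.

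\subsubsection{Evaluating long sums}

For each nonzero $j\in\Z^{q+1}$ take a variable $x_j$, using the same variable for parallel vectors. For a subspace $Z\subseteq\Q^{q+1}$, let $\one_Z$ be the point with $x_j=1$ for $j\in Z$ and $x_j=0$ otherwise. The following lemma is proved in Appendix \ref{selapp}.

\begin{lem}[Selector lemma]\label{selector}
There is an integer polynomial $G$ of degree at most $p$, in finitely many of the $x_j$, such that
\begin{enumerate}
\item[(i)] $G-1$ vanishes to order $r+1$ at $\one$;
\item[(ii)] $G$ vanishes to order $r$ at $\one_Z$ if $\dim Z=q$, and to order $r+1$ if $\dim Z<q$.
\end{enumerate}
\end{lem}

\noindent Let $\mathcal J$ contain one vector for each variable of $G$. Let $n_0$ be the product of all nonzero minors of the matrix with rows $\mathcal J$. In the next proposition each variable has a \textbf{grade} in a finite abelian group, and the grade of a monomial is the sum of the grades of its factors.

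\begin{prop}\label{cyclic}
Let $n\ge1$ be coprime to $n_0$, and let $\Gamma=(\Z/n)^{q+1}$. There are $O(n)$ variables $X_v$ with grades in $\Gamma$, and
\begin{itemize}
\item for each $e\in\Gamma$, a polynomial $T_e$ of degree at most $p$, homogeneous of grade $e$;
\item $O(n)$ polynomials $R_i\in\m_\one^r$ of degree at most $2r$, each homogeneous for the grading, with only $O(1)$ distinct grades among them;
\end{itemize}
such that
\[
T_e\equiv1+\sum_i\rho_{e,i}R_i\pmod{\m_\one^{r+1}}
\]
for some real $\rho_{e,i}$. All these polynomials have coefficients in $n^{-p}\Z$. Their norms and the numbers $|\rho_{e,i}|$ are at most $(2n)^{O(1)}$.
\end{prop}
\begin{proof}
Use variables $X_{j,a}$ of grade $aj$, for $j\in\mathcal J$ and $a\in\Z/n$. With $\zeta=\exp(2\pi i/n)$, define
\[
y_{j,b}=\frac1n\sum_a\zeta^{-ab}X_{j,a},\qquad
T_e=\sum_{\nu\in\Gamma}\zeta^{\langle e,\nu\rangle}\,G\bigl((y_{j,\langle j,\nu\rangle})_{j\in\mathcal J}\bigr).
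\]
A monomial $x_{j_1}\cdots x_{j_k}$ of $G$ contributes $n^{q+1-k}\sum X_{j_1,a_1}\cdots X_{j_k,a_k}$, the sum being over $a_1j_1+\dots+a_kj_k=e$. This gives the degree, grade, denominator and norm of $T_e$.

At $X=\one$, we have $y_{j,0}=1$ and $y_{j,b}=0$ for $b\ne0$. Let $\delta_{j,b}$ be $y_{j,b}$ minus this value. The term $\nu=0$ of $T_e$ is $1$ modulo $\m^{r+1}$, by (i). For $\nu\ne0$, let $Z$ be the rational span of those $j\in\mathcal J$ with $\langle j,\nu\rangle=0$ in $\Z/n$. All nonzero minors of $\mathcal J$ are units modulo $n$, so Cramer's rule shows the following:
\begin{itemize}
\item $Z$ is a proper subspace.
\item Every $j\in\mathcal J\cap Z$ has $\langle j,\nu\rangle=0$, so at $X=\one$ the argument of $G$ is $\one_Z$.
\item If $\dim Z=q$, then $\nu=tv$, where $t\in\Z/n$ and $v$ is the vector of signed maximal minors of $q$ members of $\mathcal J$. There are $O(1)$ such $v$.
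\end{itemize}
By (ii), $T_e-1$ is congruent modulo $\m^{r+1}$ to a combination of products
\begin{equation}\label{errors}
\prod_{l=1}^r\delta_{j_l,\,t\langle j_l,v\rangle}.
\end{equation}

These are not homogeneous, so we trade each factor for a quadric. Put
\[
K^0_{j,a}=X_{j,a}X_{j,-a}-1,\qquad K^1_{j,a}=X_{j,a}X_{j,1-a}-X_{j,1},\qquad
h^\epsilon_{j,b}=\frac1n\sum_a\zeta^{-ab}K^\epsilon_{j,a}.
\]
Each $K^\epsilon_{j,a}$ lies in $\m$ and has grade $\epsilon j$. Modulo $\m^2$ we have $h^0_{j,0}\equiv2\delta_{j,0}$, and for $b\ne0$,
\[
h^0_{j,b}\equiv\delta_{j,b}+\delta_{j,-b},\qquad h^1_{j,b}\equiv\delta_{j,b}+\zeta^{-b}\delta_{j,-b}.
\]
Thus $\delta_{j,b}$ is congruent to a combination of $h^0_{j,b}$ and $h^1_{j,b}$ with coefficients $O(n)$. Modulo $\m^{r+1}$, the product \eqref{errors} is therefore a combination of the products
\[
\prod_{l=1}^rh^{\epsilon_l}_{j_l,\,t\langle j_l,v\rangle}
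=n^{-r}\sum_{w\in\Z/n}\zeta^{-tw}\Biggl(\ \sum_{\sum_la_l\langle j_l,v\rangle=w}\ \prod_{l=1}^rK^{\epsilon_l}_{j_l,a_l}\Biggr).
\]
Take the $R_i$ to be the parenthesized sums. There are $n$ choices of $w$ and $O(1)$ choices of the remaining data, and the grade $\sum\epsilon_lj_l$ does not depend on $w$. Every coefficient used is at most $(2n)^{O(1)}$ in absolute value. Since $T_e$ and the $R_i$ are real, we may take real parts.
\end{proof}

\noindent There are $n^{q+1}$ polynomials $T_e$, but their errors span a space of dimension $O(n)$. A few Lagrange multipliers will therefore cancel them.

\begin{cor}\label{longsum}
Let $a_e\in\R$ and $\omega(e)>0$ for $e\in\Gamma$. Substitute $X_v=x_v/\omega(\gr X_v)$, and define
\[
f(x,u)=\sum_ea_e\omega(e)T_e-\sum_iu_iR_i.
\]
Then $\deg f\le p$ and $f\equiv\sum_ea_e\omega(e)\pmod{\m_\xi^{r+1}}$, where $\xi$ is the point
\[
x_v^*=\omega(\gr X_v),\qquad u_i^*=\sum_ea_e\omega(e)\rho_{e,i}.
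\]
\end{cor}
\begin{proof}
We have $2r+1\le p$, and the difference is congruent to $-\sum(u_i-u_i^*)R_i\in\m_\xi^{r+1}$.
\end{proof}

\noindent Because $T_e$ is homogeneous, $\omega$ enters the coefficients of $\omega(e)T_e$ only through the \textbf{carries}
\[
\frac{\omega(e_1+\dots+e_k)}{\omega(e_1)\cdots\omega(e_k)},\qquad k\le p.
\]
For our choices of $\omega$, there will be only $O(1)$ different carries.

\subsubsection{Letting the players supply the coefficients}

Suppose each player announces a guess $s^{(i)}$ for a parameter $\sigma$, and most guesses are right. We would like to evaluate a polynomial $\varphi$ at $\sigma$. This is possible if $\varphi$ is flat enough there.

\begin{lem}[Consensus lemma]\label{consensus}
There is an integer $\kappa=\kappa(p)$ with the following property. For any tuple of variables $s=(s_1,\dots,s_k)$, there is a linear map $E:\R[s]\to\R[s^{(1)},\dots,s^{(p)}]$, defined over $\Q$, such that
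\begin{enumerate}
\item[(i)] if $\sigma\in\R^k$ and $\varphi\equiv\gamma\pmod{\m_\sigma^\kappa}$, then $E\varphi=\gamma$ whenever more than $p/2$ of the $s^{(i)}$ equal $\sigma$;
\item[(ii)] $E$ does not raise degrees, and the images of the monomials of degree at most $\Delta$ have norms and a common denominator bounded in terms of $p$ and $\Delta$ alone.
\end{enumerate}
\end{lem}

\noindent The proof is in Appendix \ref{conapp}. It is important that $\kappa$ does not depend on $k$. We fix this $\kappa$ from now on.

Call a rational polynomial \textbf{tame} if its norm and the common denominator of its coefficients are at most $L^{O(1)}$. Call a scheme $(F,\xi)$ tame if $F$ is tame and $\|\xi\|\le L^{O(1)}$.

\begin{prop}\label{supply}
Let $F(s;x^{(1)},\dots,x^{(p)})$ be a rational polynomial, affine in each $x^{(i)}\in\R^n$ and of degree $O(1)$ in $s\in\R^k$. Let $\sigma\in\R^k$, and let $\xi(s)$ be a vector of real polynomials of degree less than $\kappa$. Suppose that
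\[
F\equiv\gamma\pmod{\m_\sigma^\kappa}
\]
identically in the remaining arguments whenever $q$ of the $x^{(i)}$ are replaced by $\xi(s)$. Then $\gamma$ has a scheme of size $n(2k)^{O(1)}$. This scheme is tame if $F$ is tame and $n,k,\|\sigma\|,\|\xi\|\le L^{O(1)}$.
\end{prop}
\begin{proof}
Let $x^{(i)}(s)$ be a vector of polynomials of degree less than $\kappa$ with indeterminate coefficients $y^{(i)}$. Form
\[
\Phi=E\bigl(F(s;x^{(1)}(s),\dots,x^{(p)}(s))\bigr).
\]
Suppose that for $q$ players we set $s^{(i)}=\sigma$ and let $y^{(i)}$ be the coefficients of $\xi$. By the consensus lemma, $\Phi$ becomes identically $\gamma$.

Each monomial of $\Phi$ has one factor for each player $i$. That factor is a monomial of bounded degree in $s^{(i)}$, possibly multiplied by one coordinate of $y^{(i)}$. Introduce a new variable for each nonconstant factor of this form; there are $n(2k)^{O(1)}$ per player. In the new variables, $\Phi$ is affine in each player's vector. Distinct multi-affine monomials in the new variables come from distinct monomials in the old ones, so the identities above still hold, and we have a scheme. Tameness follows from part (ii) of the consensus lemma.
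\end{proof}

\noindent Flat polynomials come from Newton's method, with the inverse Jacobian treated as a further unknown.

\begin{lem}[Newton lemma]\label{newton}
Let $g(y)$ be a square system of polynomials, and let $W$ be a square matrix of new variables. Define a derivation $V$ and an operator $\Pi$ on polynomials in $(y,W)$ by
\[
Vy=Wg,\qquad VW=\bigl(Wg'-I-W\,V(g')\bigr)W,\qquad \Pi=\prod_{j=1}^{\kappa-1}(1-V/j),
\]
where $g'$ is the Jacobian matrix. If $g(y^*)=0$ and $g'(y^*)$ has inverse $W^*$, then every polynomial $\varphi$ satisfies
\[
\Pi\varphi\equiv\varphi(y^*,W^*)\pmod{\m^\kappa_{(y^*,W^*)}}.
\]
\end{lem}
\begin{proof}
Modulo $\m^2$ we have $Vy\equiv y-y^*$, so $V(g')\equiv g'-g'(y^*)$. It follows that $VW\equiv(W-W^*)g'(y^*)W\equiv W-W^*$. Hence $V$ kills constants and acts on $\m^j/\m^{j+1}$ as multiplication by $j$. So $1-V/j$ fixes constants and maps $\m^j$ into $\m^{j+1}$.
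\end{proof}

\subsubsection{Small rational hypermatrices}

\begin{proof}[Proof of Theorem \ref{rational}]
By Proposition \ref{lowb}, only the construction remains. Let $m$ be the least integer with $m^{q+1}>d$. Choose $\tilde P\in\Z[z_0,\dots,z_q]$, of degree less than $m$ in each variable, with $\tilde P(t,t^m,\dots,t^{m^q})=P(t)$. The system
\[
g=(z_1-z_0^m,\ \dots,\ z_q-z_{q-1}^m,\ \tilde P)
\]
vanishes at $z^*=(\alpha,\alpha^m,\dots,\alpha^{m^q})$. Its Jacobian there is invertible because $P'(\alpha)\ne0$. By the Newton lemma, $Q=\Pi z_0$ is congruent to $\alpha$ modulo $\m^\kappa_{(z^*,W^*)}$. It has degree $O(m)$ in $z$ and degree $O(1)$ in $W$.

Choose $n=O(m)$ coprime to $n_0$ and larger than the degree of $Q$ in $z$. Identify $\Gamma$ with $\{0,\dots,n-1\}^{q+1}$, and write $Q=\sum_ea_e(W)z^e$. Apply Corollary \ref{longsum} with $\omega(e)=z^e$, and rescale each $u_i$ so that it multiplies $\omega(\gr R_i)R_i$. Now $\omega$ enters the coefficients of $f$ only through carries. These are monomials of bounded degree in the $q+1$ quantities $z_l^{-n}$.

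Let $s=(z_0^{-n},\dots,z_q^{-n},W)$, and let $\sigma$ be its value at $(z^*,W^*)$. Since $z^*$ is positive, $s$ is a system of analytic coordinates near that point. The polarization of $f$ is a rational polynomial of bounded degree in $s$. By Lemma \ref{polar}, it equals $Q(z,W)$ whenever $q$ arguments equal the point $\xi$, which is analytic in $s$. Replace $\xi$ by its Taylor polynomial of degree less than $\kappa$ at $\sigma$. Proposition \ref{supply} applies with $k=O(1)$, and gives a scheme for $\alpha$ of size $O(m)$.

Finally, surround the point of this scheme by a rational simplex and use \eqref{tomatrix}. If the simplex is small enough, all entries lie in $[0,1]$ by continuity.
\end{proof}

\subsubsection{Finishing the proof}

The tiny simplex just used may have huge denominators. To bound $N(\alpha)$, we need a flat polynomial that is close to a constant and has short coefficients. The following lemma, proved below, provides one even when $\alpha$ is extremely close to its conjugates.

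\begin{lem}[Flattening lemma]\label{flatten}
Let $\alpha\in(0,1)$ have degree $d$ and height $H$, and let $c\ge1$. There are a polynomial $Q(t,w)$ and a point $w^*\in[-2,2]^5$ with
\[
Q\equiv\alpha\pmod{\m^\kappa_{(\alpha,w^*)}},\qquad\|Q-\alpha\|\le2^{-c}.
\]
The degree of $Q$ is $O(d)$ in $t$ and $O(1)$ in $w$. Moreover, $\kappa!\,2^BQ$ has integer coefficients for some $B=O(c+\log2dH)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Again only the construction remains. There are finitely many $\alpha$ of bounded length, and Theorem \ref{rational} together with fair dice handles each of them. So we may assume $L$ is large.

Split $\alpha$ as in \eqref{split} with $c=\lceil\log^2L\rceil$. Then $2^c$ exceeds any fixed power of $L$. By the conversion lemma, it suffices to find a tame scheme for $\gamma$ of size $L^{1/(q+1)}(\log L)^{O(1)}$.

Take $Q$ from the flattening lemma, and put $Q_1=2^c(Q-\alpha_0)$. Then $\|Q_1\|\le2$ and $Q_1\equiv\gamma\pmod{\m^\kappa}$. Writing the coefficients in binary, we get
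\[
\kappa!\,Q_1=\sum_\mu w^\mu\sum_{a=0}^{O(d)}\sum_{b=0}^{B}\epsilon_{\mu,a,b}\,t^a2^{-b},
\]
with $O(1)$ monomials $w^\mu$, bounded integers $\epsilon_{\mu,a,b}$, and $dB=O(L\log^2L)$.

\medskip\noindent\emph{Cutting the sum into blocks.}
Fix distinct primes $\ell_1,\ell_2$ not dividing $n_0$. Starting at $0$, cover the range of $a$ by consecutive intervals $[a_0,a_0+n_1^{q+1})$, where each time $n_1\ge1$ is the largest power of $\ell_1$ with
\begin{equation}\label{room}
p(n_1^{q+1}-1)\le a_0.
\end{equation}
Each length is comparable to $a_0+1$, so there are $O(\log L)$ intervals. Cover the range of $b$ in the same way by intervals $[b_0,b_0+n_2^{q+1})$, using powers of $\ell_2$.

Consider one block, that is, a choice of $\mu$ and of two intervals. Let $n=n_1n_2$, so that $n=O((dB)^{1/(q+1)})$. For $e\in\Gamma=(\Z/n)^{q+1}$, read the residues modulo $n_1$ as the base-$n_1$ digits of an integer $a(e)$. Define $b(e)$ likewise using $n_2$. By the Chinese remainder theorem, the block's contribution to $Q_1$ has the form
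\[
\frac{w^\mu t^{a_0}2^{-b_0}}{\kappa!}\sum_{e\in\Gamma}\epsilon_e\,\omega(e),\qquad\omega(e)=t^{a(e)}2^{-b(e)}.
\]
For $t>0$, apply Corollary \ref{longsum} to the sum, and multiply $f$ by the prefactor.

If $k\le p$, then $\sum_{i\le k}a(e_i)-a(\sum e_i)$ has the form $\sum_{l=0}^qc_ln_1^{l+1}$ with $0\le c_l<p$, and similarly for $b$. So there are $O(1)$ carries. The $R_i$ have $O(1)$ grades, so they also involve only $O(1)$ factors $1/\prod\omega(e_i)$. By \eqref{room}, multiplying any of these carries or factors by $t^{a_0}2^{-b_0}$ gives a monomial $t^a2^{-b}$ with $0\le a\le a_0$ and $0\le b\le b_0$.

Give the blocks disjoint variables, add them up, and polarize. The result is
\begin{equation}\label{assembled}
F=\sum_{j=1}^{O(\log^2L)}t^{a_j}2^{-b_j}F_j(w;x^{(1)},\dots,x^{(p)}),
\end{equation}
where the $F_j$ are tame, have bounded degree in $w$, and use $L^{1/(q+1)}(\log L)^{O(1)}$ variables per player. We have $F=Q_1(t,w)$ whenever $q$ of the $x^{(i)}$ equal a certain vector $\xi(t)$. The formulas in Corollary \ref{longsum} show that $\xi(t)$ is a vector of real polynomials of degree and norm $L^{O(1)}$.

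\medskip\noindent\emph{Lowering the degree in the parameters.}
Compute all the monomials $t^{a_j}2^{-b_j}$ by repeated squaring and multiplication. This gives a triangular system of $O(\log^3L)$ equations
\[
y_1-t=0,\qquad y_2-\tfrac12=0,\qquad y_l-y_{l'}y_{l''}=0\quad(l',l''<l).
\]
Its solution $y(t)$ and inverse Jacobian $W(t)$ are polynomial in $t$. At $t=\alpha$, every $y_l$ lies in $[0,1]$. Hence the $(l,l')$ entry of $W(\alpha)$ is nonnegative and at most the number of occurrences of $y_{l'}$ in the full multiplication tree of $y_l$. This is $L^{O(1)}$.

Apply the Newton lemma for each fixed $t$. In the coordinates $t$, $y-y(t)$, $W-W(t)$, every monomial of $\Pi y_l-y_l(t)$ then has degree at least $\kappa$ in the last two groups. So, putting
\[
s=(t,w,y,W),\qquad\sigma=(\alpha,w^*,y(\alpha),W(\alpha)),
\]
we have $\Pi y_l\equiv y_l(t)\pmod{\m_\sigma^\kappa}$. Moreover, $\Pi y_l$ is tame and has bounded degree in $s$.

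In \eqref{assembled}, replace each $t^{a_j}2^{-b_j}$ by the corresponding $\Pi y_l$. Replace $\xi(t)$ by its Taylor polynomial of degree less than $\kappa$ at $\alpha$, which still has norm $L^{O(1)}$. Nothing changes modulo $\m_\sigma^\kappa$, and $Q_1\equiv\gamma$ modulo that ideal. Proposition \ref{supply}, with $k=(\log L)^{O(1)}$, now gives the required tame scheme.
\end{proof}

\subsubsection{Proof of the flattening lemma}

The equation $P(t)=0$ will not serve, because $1/P'(\alpha)$ can be enormous. We first find a second algebraic number that separates $\alpha$ from its conjugates. Put $h=\log2dH$, and let $\tau$ range over the embeddings of $\Q(\alpha)$ in $\C$.

\begin{lem}[Separation lemma]\label{separate}
For every integer $K\ge1$ there are $\theta\in\Q(\alpha)$ with $|\theta|\le1$, and real polynomials $C(t)$ and $S(t)$ of degree less than $d$, such that
\begin{enumerate}
\item[(i)] $\|C\|\le1$, and $\chi(t,y)=1-2^{-K}(y-C(t))$ equals $1$ at $(\alpha,\theta)$ and $0$ at every other point $(\tau\alpha,\tau\theta)$;
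\item[(ii)] $S(\alpha)=P'(\alpha)\theta$, where $S\in2^{-O(h)}\Z[t]$ and $\|S\|\le2^{O(h+K)}$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $P=\sum a_jt^j$ and $P(t)/(t-\alpha)=\sum_{i<d}b_it^i$. The $b_i$ form a basis of $\Q(\alpha)$, and they are algebraic integers by Gauss's lemma. The two expressions
\[
b_i=\sum_{j>i}a_j\alpha^{j-i-1}=-\sum_{j\le i}a_j\alpha^{j-i-1}
\]
show that $|\tau b_i|\le dH$, whether $|\tau\alpha|\le1$ or not. In particular, $|\det(\tau b_i)|\le2^{O(dh)}$.

Let $\rho_\tau=\min(1,|P'(\tau\alpha)|)$. The resultant of $P$ and $P'$ is a nonzero integer, so $\prod|P'(\tau\alpha)|\ge H^{-d}$. Also $\max(1,|P'(\tau\alpha)|)\le d^2H\max(1,|\tau\alpha|)^d$, and Landau's inequality gives $\prod\max(1,|\tau\alpha|)\le(d+1)H$. Therefore $\prod\rho_\tau\ge2^{-O(dh)}$.

Minkowski's theorem \cite[\S I.5]{Neu} says that if positive numbers $c_\tau=c_{\bar\tau}$ have product greater than $|\det(\tau b_i)|$, then some nonzero $v\in\sum\Z b_i$ has $|\tau v|<c_\tau$ for all $\tau$. So we may choose such a $v$ with $|\tau v|\le2^{O(h)}\rho_\tau$.

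The algebraic integers $vb_i$ form a real basis of $\Q(\alpha)\otimes\R$. Consider the vector in this space that is $0$ at the identity embedding and $2^K$ at all the others. Round its coordinates in the basis $vb_i$ to multiples of $2^{-B_1}$, for a large enough $B_1=O(h)$. This gives $\theta\in\Q(\alpha)$, with $2^{B_1}\theta$ integral, such that each $\tau\theta$ equals its target plus an error $\varepsilon_\tau$ satisfying
\[
|\varepsilon_\tau|\le\rho_\tau/(d^3H).
\]
Now put
\[
C(t)=\sum_\tau\frac{\varepsilon_\tau}{P'(\tau\alpha)}\,\frac{P(t)}{t-\tau\alpha},\qquad
S(t)=\sum_\tau\tau\theta\,\frac{P(t)}{t-\tau\alpha}=\sum_i\Tr(\theta b_i)\,t^i.
\]
The polynomial $C$ is real, with $C(\tau\alpha)=\varepsilon_\tau$ and $\|C\|\le1$, which proves (i). The two formulas for $S$ prove (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{flatten}]
Apply the separation lemma, with $K$ to be chosen. The real polynomials
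\[
\varphi_1=\chi\cdot(t-\alpha),\qquad\varphi_2=\chi\cdot(y-\theta)
\]
vanish at all $d$ points $(\tau\alpha,\tau\theta)$. They are within $4\cdot2^{-K}$ in norm of $t-\alpha$ and $y-\theta$. We round them to rational polynomials without losing the vanishing.

Let $P_2=P'(t)y-S(t)$, which also vanishes at the $d$ points. Choose $U\in\Q[t]$ of degree less than $d$ with $UP'\equiv1\pmod P$. Then $y-US=UP_2+y(1-UP')$ is a combination of $P$ and $P_2$. On dividing $\varphi_i$ by $y-US$, we get a remainder in $\R[t]$ that vanishes at every root of $P$. Consequently
\[
\varphi_i=A_iP+A_i'P_2,
\]
where $A_i,A_i'$ are real polynomials of degree $O(d)$ in $t$ and $O(1)$ in $y$. Their coefficients may be huge, but this does not affect the rounding error. Rounding them to multiples of $2^{-B_2}$, for a large enough $B_2=O(h+K)$, changes $\varphi_i$ by at most $2^{-K}$ in norm. We obtain $g_1,g_2\in2^{-O(h+K)}\Z[t,y]$, both vanishing at $(\alpha,\theta)$, with
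\[
\|g_1-(t-\alpha)\|\le5\cdot2^{-K},\qquad\|g_2-(y-\theta)\|\le5\cdot2^{-K}.
\]

The Jacobian of $g=(g_1,g_2)$ at $(\alpha,\theta)$ is $I+O(d2^{-K})$. Once $K$ exceeds $\log d$ by a large constant, it has an inverse $W^*$ with entries in $[-2,2]$. Apply the Newton lemma, and set
\[
Q=\Pi(t-g_1),\qquad w=(y,W),\qquad w^*=(\theta,W^*).
\]
Then $Q\equiv\alpha\pmod{\m^\kappa}$, and $Q$ has the stated degrees. The operator $\Pi$ fixes constants, and each of its boundedly many factors multiplies norms by at most $(2d)^{O(1)}$ here. Hence $\|Q-\alpha\|\le(2d)^{O(1)}2^{-K}$. Taking $K=c+O(\log2d)$ gives both the norm bound and the denominator bound.
\end{proof}

\section{Application to One-Round Protocols}

Return to Alice, and suppose that each of her $p$ friends sends her one message of fixed length. Messages of $\lceil\log N(\alpha)\rceil$ bits are necessary and sufficient, so Theorem \ref{main} determines the message length, including its leading constant. For biases in $[\eta,1-\eta]$ of length at most $L$, the worst case is
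\[
\frac{\log L}{q}+O(\log\log L)\quad\text{if }r\ge p/2,\qquad
\frac{\log L}{q+1}+O(\log\log L)\quad\text{if }r<p/2.
\]
The second formula is already attained by rational biases. Thus an honest majority does more than admit irrational numbers: it shortens the messages as much as one additional honest player would.

We have not determined the powers of $\log L$ in Theorem \ref{main}, nor the exact cost when $\alpha$ is both long and very near $0$ or $1$. We have also made no attempt to control the dependence of the constants on $p$.

\appendix

\section{Proof of the selector lemma}\label{selapp}

Set $x_0=1$, which is consistent with every point $\one_Z$. Call a set of vectors in $\Z^{q+1}$ \emph{general} if any $q+1$ or fewer of them are linearly independent. The vectors $(1,i,\dots,i^q)$ give general sets of every size. Call an affine form $\lambda$ \emph{$U$-null} if it vanishes at $\one_Z$ for every subspace $Z$ that meets $U$, including the whole space.

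\begin{proof}
Let $0\le k\le r$, let $U$ be a general set of size $p-k$, and let $\lambda_1,\dots,\lambda_k$ be $U$-null. We claim that
\begin{equation}\label{brick}
\lambda_1\cdots\lambda_k\prod_{u\in U}x_u
\end{equation}
satisfies (ii). Let $Z$ be a proper subspace. If $Z$ misses $U$, then at least $p-k\ge q\ge r+1$ factors vanish at $\one_Z$. If $Z$ meets $U$, then $p-|U\cap Z|\ge p-\dim Z$ factors vanish. This proves the claim.

At $\one$, the polynomial \eqref{brick} is congruent to $\lambda_1\cdots\lambda_k$ modulo $\m^{k+1}$. It therefore suffices to write each product $\prod_{l=1}^k(1-x_{j_l})$ as an integer combination of such products $\lambda_1\cdots\lambda_k$, with integer forms $\lambda_l$. Indeed, we can then start from $G=0$ and cancel the terms of $G-1$ of orders $0,1,\dots,r$ in turn.

Let $\pi$ be the linear map from the integral group ring of $\Z^{q+1}$ to affine forms given by $\pi[j]=x_j$. If $u\in Z$, then $j\in Z$ exactly when $j+u\in Z$. Hence $\pi$ sends every multiple of $\prod_{u\in U}(1-[u])$ to a $U$-null form.

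Take a general set $\Omega$ of size $p+kq$. Rescale each $j_l$ so that it lies in the integer span of every $(q+1)$-subset of $\Omega$; this does not change $x_{j_l}$. For each such subset, $1-[j_l]$ lies in the ideal generated by the elements $1-[u]$ with $u$ in the subset. Put $m=|\Omega|-q$, and expand $(1-[j_l])^m$ one factor at a time, always using $q+1$ vectors not yet used in the current term. This expresses it as a sum of multiples of products $\prod_{u\in\Omega_l}(1-[u])$, where each $\Omega_l\subset\Omega$ omits just $q$ vectors.

Any $k$ such sets $\Omega_1,\dots,\Omega_k$ have at least $p$ vectors in common, so they contain a common set $U$ of size $p-k$. Finally, parallel vectors name the same variable, so
\[
\pi\bigl((1-[j_l])^m\bigr)=1+\sum_{i=1}^m(-1)^i\binom mi x_{j_l}=1-x_{j_l}.
\]
Multiplying these $k$ expansions gives the required combination.
\end{proof}

\section{Proof of the consensus lemma}\label{conapp}

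We use the bureaucracy lemma of \cite{KW}: there is a balanced tree of ternary majority gates, with leaves labeled by the $p$ players, that returns $1$ whenever more than $p/2$ of the players supply $1$. Our task is to build a suitable ternary gate.

\begin{lem}\label{gate}
For each $m\ge1$ there is a rational linear functional $\Lambda_m$ on the polynomial functions on the plane $\lambda_1+\lambda_2+\lambda_3=1$ such that $\Lambda_m(1)=1$ and
\[
\Lambda_m(\lambda_1^{a_1}\lambda_2^{a_2}\lambda_3^{a_3})=0
\]
whenever two of the $a_i$ are less than $m$ and the third is at least $6m$.
\end{lem}
\begin{proof}
We must show that $1$ is not in the span of these monomials. Suppose $1=f_1+f_2+f_3$, where $f_i$ collects those with $a_i\ge6m$. Let $\partial_i$ differentiate along the lines on which $\lambda_i$ is constant. Then $\partial_i^{2m}f_i=0$, so $f_3$ is killed by both $\partial_3^{2m}$ and $(\partial_1\partial_2)^{2m}$. These operators are coprime binary forms of degrees $2m$ and $4m$, so the ideal they generate contains every form of degree $6m-1$. Thus $\deg f_3<6m$. Since $\lambda_3^{6m}$ divides $f_3$, we get $f_3=0$. By symmetry $f_1=f_2=0$, a contradiction.
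\end{proof}

\begin{proof}[Proof of Lemma \ref{consensus}]
Consider linear functionals on $\R[s]$ that send $1$ to $1$. Call one \emph{$m$-good} if it kills $\m_\sigma^m$. Given three functionals, define a fourth by
\[
\varphi\longmapsto(\Lambda_m\otimes E_1\otimes E_2\otimes E_3)\ \varphi(\lambda_1v_1+\lambda_2v_2+\lambda_3v_3),
\]
where $E_i$ acts on the $k$-tuple of variables $v_i$. It too sends $1$ to $1$.

If two of the $E_i$, say $E_1$ and $E_2$, are $m$-good, then the new functional is $8m$-good. To see this, expand $\varphi\in\m_\sigma^{8m}$ at the argument $\sigma+\sum\lambda_i(v_i-\sigma)$. A term of degree $a_i$ in $v_i-\sigma$ carries the factor $\lambda_1^{a_1}\lambda_2^{a_2}\lambda_3^{a_3}$, and $a_1+a_2+a_3\ge8m$. It is killed by $E_1$ or $E_2$ unless $a_1,a_2<m$, and in that case it is killed by $\Lambda_m$.

At each leaf labeled $i$, place evaluation at $s^{(i)}$. This is $1$-good if $s^{(i)}=\sigma$. Combine the functionals up the tree, using $\Lambda_1,\Lambda_8,\Lambda_{64},\dots$ on successive levels. If more than $p/2$ of the $s^{(i)}$ equal $\sigma$, the functional at the root is $\kappa$-good, where $\kappa=8^{\mathrm{depth}}$. Let $E\varphi$ be its value on $\varphi$, viewed as a polynomial in the $s^{(i)}$. The map $E$ is rational and does not depend on $\sigma$, which proves (i).

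The construction does not raise degrees, and its effect on a monomial involves only the coordinates occurring in that monomial. Up to renaming coordinates, the number of monomials of degree at most $\Delta$ is bounded in terms of $\Delta$. This proves (ii).
\end{proof}

\end{document}
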